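\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esupp}{ess\,supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\PDO}{$\Psi$DO}

\title[The light ray transform by stationary phase]
{Filtered back-projection for the light ray transform by stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassas, Oksanen, Stefanov and Uhlmann proved that, in the absence of conjugate
points, a filtered normal operator of the weighted light ray transform is
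pseudodifferential and recovers spacelike singularities. We give a short proof
from the Gauss lemma and the stationary phase formula for a bilinear phase. It
uses no Fourier integral operator theory, and it yields the principal symbol.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth Lorentzian manifold $(M,g)$ with one time and $n\ge2$ space
dimensions, the sign convention being $(-,+,\dots,+)$. Integrating a function
$f$ against a smooth weight $\kappa$ along the lightlike geodesics $\gamma$
gives its light ray transform
\[
L_\kappa f(\gamma)=\int\kappa(\gamma(t),\dot\gamma(t))\,f(\gamma(t))\,\d t .
\]
Scattering or boundary data for a wave equation determine this transform of a
time dependent potential \cite{S89,SY}, and a tensor version occurs in cosmology
\cite{LOSU18}. Timelike singularities of $f$ produce no singularities of
$L_\kappa f$; the resulting instability is quantified in \cite{BMO}. Spacelike
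singularities are the subject of the main theorem of Lassas, Oksanen, Stefanov
and Uhlmann \cite[Theorem~3.1]{LOSU}. It says that near a lightlike geodesic
without conjugate points, the data can be filtered by a pseudodifferential
operator (\PDO) $\chi$ so that $L_\kappa'\chi L_\kappa$ is a \PDO\ of order $-1$,
elliptic at a prescribed spacelike covector conormal to that geodesic.

The proof in \cite{LOSU} follows Guillemin's method \cite{G}, see also the survey
\cite{JR}. One regards $L_\kappa$ as a Fourier integral operator, verifies the
Bolker condition over the spacelike cone by a study of Jacobi fields, and then
uses the clean intersection calculus, which has to be adapted because cleanness
fails at the light cone. Mazzucchelli, Salo and Tzou \cite{MST} verify the Bolker
condition for more general null bicharacteristic transforms; the passage from
there to the normal operator again goes through that calculus. Wang \cite{W}
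shows that on globally hyperbolic, null complete manifolds without conjugate
points the unfiltered normal operator has a paired Lagrangian kernel, extending
the flat example of Greenleaf and Uhlmann \cite{GU}. In the analytic category,
singularities are recovered without a normal operator in \cite{S17,MST,HS}.

Our purpose is to prove the theorem of \cite{LOSU} directly from the definition
of a \PDO. We apply $L_\kappa'\chi L_\kappa$ to a localized plane wave and
evaluate the result at a point $x$. This is an oscillatory integral over the
light cone with vertex $x$, in which $\chi$ affects only the amplitude. Away from
the vertex, the phase is stationary only where the frequency is conormal to the
cone. By the Gauss lemma the frequency is then lightlike, and the filter has
removed it. The vertex contributes a symbol of order $-1$. No canonical relation
or composition theorem is needed. The argument is the same for all $n\ge2$,
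allows the geodesics to intersect themselves, and gives the principal symbol
\eqref{symbol}.

Several ingredients are borrowed. Computing the symbol of a normal operator by
stationary phase over the geodesics through a point is the method used for
Riemannian transforms by Stefanov, Uhlmann and Vasy \cite[Section~4]{SUV} and by
Vasy \cite[Section~3]{V}. Their cutoff is a function of the geodesic. Here it is
a \PDO, and we move it into the amplitude by a version of H\"ormander's expansion
of a \PDO\ acting on an oscillating function \cite{H65}. The setting, and the set
$\mathcal L$ that the filter must avoid, come from \cite{LOSU}. Part (a) of
Lemma~\ref{lem_gauss} is \cite[Lemma~3.4]{LOSU}, and part (b) is a standard
consequence of the Gauss lemma, with counterparts in \cite{LOSU,MST}. All of
these are proved below in the form in which we use them.

Section~\ref{sec_M} recalls the flat computation and proves the lemma on
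oscillatory integrals that it suggests. Section~\ref{sec_L} applies that lemma
twice, to the filter and to the back-projection, and ends with the main result,
Theorem~\ref{thm_main}.

\section{The Minkowski case}\label{sec_M}

\subsection{Plane waves}
The following formal computation, cf.\ \cite[Section~2]{LOSU}, serves only as
motivation. In $\R^{1+n}$, with $\kappa=1$,
\[
Lf(z,\theta)=\int f(s,z+s\theta)\,\d s,\qquad
L'h(t,x)=\int_{S^{n-1}}h(x-t\theta,\theta)\,\d\theta .
\]
For $f=e^{i(t\tau+x\cdot\xi)}$ and a filter $Q=q(\theta,D_z)$ we get
\[
f^{-1}L'QLf=\iint e^{is(\tau+\theta\cdot\xi)}q(\theta,\xi)\,\d s\,\d\theta
=2\pi\int_{S^{n-1}}q(\theta,\xi)\,\delta(\tau+\theta\cdot\xi)\,\d\theta .
\]
The phase is $su$ with $u=\tau+\theta\cdot\xi$, and $\d_\theta u$ vanishes only
where $\xi$ is parallel to $\theta$. If $q$ is homogeneous of degree zero and
vanishes near that set, the result is smooth and homogeneous of degree $-1$.

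\subsection{The stationary phase formula}
All symbols are classical. We write $S^m$ for the symbols of order $m$ in
$\xi\in\R^{1+n}$, $|\xi|\ge1$, with estimates locally uniform in the other
variables, and $\equiv$ for equality modulo $S^{-\infty}$. The principal part of
$b$ is $\sigma[b]$. Its essential support $\esupp b$ is the smallest closed conic
set outside which all homogeneous terms of $b$ vanish. The same notation is used
for \PDO s.

The one asymptotic formula that we quote is a special case of
\cite[Lemma~7.7.3]{H1}: for $c\in C_0^\infty(\R^d\times\R^d)$ and
$\lambda\to\infty$,
\begin{equation}\label{model}
\iint e^{i\lambda s\cdot\rho}c(s,\rho)\,\d s\,\d\rho\sim
\Big(\frac{2\pi}{\lambda}\Big)^{d}\sum_{j\ge0}\frac1{j!}
\Big(\frac i\lambda\,\p_s\cdot\p_\rho\Big)^jc(0,0).
\end{equation}
The error after $J$ terms is at most $\lambda^{-d-J}$ times a Sobolev norm of
$c$. If $\lambda=|\xi|$ and $c\in S^m$ has fixed compact support in $(s,\rho)$,
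then \eqref{model} is an expansion in $S^{m-d}$. Indeed, it can be
differentiated, since $\lambda\p_\lambda$ acts on the exponential as
$s\cdot\p_s$, which an integration by parts moves onto $c$.

\begin{lemma}\label{lem_sp}
Let $(s,r,x)$ range over an open set $O\subset\R^d\times\R^{d'}\times\R^{d''}$,
and let $b(s,r,x,\xi)\in S^m$ vanish outside a compact subset of $O$. Let
$\Phi(s,r,x,\xi)$ be real, smooth for $\xi\ne0$, positively homogeneous of degree
one in $\xi$, and zero for $s=0$. Put
\[
u=\p_s\Phi|_{s=0},\qquad
\mathcal C=\esupp b\cap\{\p_s\Phi=0,\ \p_r\Phi=0\}.
\]
Assume that at each point of $\mathcal C$ we have $s=0$ and $\p_ru$ has rank $d$.
Then $I(x,\xi)=\iint e^{i\Phi}b\,\d s\,\d r$ belongs to $S^{m-d}$, its essential
support lies in the projection of $\mathcal C$, and
\[
\sigma[I]=(2\pi)^d\int\sigma[b]\big|_{s=0}\,\delta(u)\,\d r .
\]
\end{lemma}

\begin{proof}
Since $\p_r\Phi=0$ for $s=0$, we have $\mathcal C=\esupp b\cap\{s=0,\ u=0\}$, so
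the last integral makes sense. By a finite partition of unity in
$(s,r,x,\xi/|\xi|)$ we may assume that $b$ is supported in a small conic
neighborhood of one point. If that point is not in $\mathcal C$, then either
$b\equiv0$, or $|\p_{s,r}\Phi|\gtrsim|\xi|$ on $\supp b$ and we integrate by
parts. In both cases $I\equiv0$.

Near a point of $\mathcal C$, Taylor's formula gives $\Phi=|\xi|\,s\cdot\rho$,
where $\rho(s,r,x,\xi)\in\R^d$ is homogeneous of degree zero and equals $u/|\xi|$
for $s=0$. By the rank assumption, $\rho$ can replace $d$ of the variables $r$.
This substitution is homogeneous of degree zero, so the amplitude stays in $S^m$.
Apply \eqref{model} and integrate in the remaining variables. Each term is an
integral of derivatives of the amplitude over $\{s=0,\ u=0\}$, which gives the
claim on $\esupp I$. The first term gives $\sigma[I]$, because
$\delta(u)=|\xi|^{-d}\delta(\rho)$ for $s=0$.
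\end{proof}

\section{The Lorentzian case}\label{sec_L}

We use the setting of \cite[Section~3]{LOSU}. Let $\gamma_0:[0,\ell]\to M$ be a
lightlike geodesic starting on a spacelike hypersurface $H$ with unit normal
$\nu$. Let $w=(z,a)\in\M=Z\times A\subset\R^n\times\R^{n-1}$ be local coordinates
on the unit sphere bundle of $H$, with $z$ the base point and $\theta(w)$ the
unit vector. Denote by $\gamma_w:[0,\ell]\to M$ the geodesic leaving $z$ with
velocity $\nu+\theta(w)$, the value $w=0$ corresponding to $\gamma_0$. Let
$\Omega\subset M$ be open and relatively compact, with no endpoint of any
$\gamma_w$ in $\overline\Omega$. Writing $\kappa(w,t)$ for
$\kappa(\gamma_w(t),\dot\gamma_w(t))$, we set
\[
L_\kappa f(w)=\int_0^\ell\kappa(w,t)f(\gamma_w(t))\,\d t,\qquad
f\in C_0^\infty(\Omega),\quad w\in\M .
\]
The transpose $L_\kappa'$ is taken with respect to arbitrary smooth positive
densities on $\M$ and $\Omega$. The spacelike cone is
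$\Sigma_s=\{(x,\xi)\in T^*\Omega\,|\;g^{-1}(\xi,\xi)>0\}$. For a vector $v$ we
put $v^\flat=g(v,\cdot)$ and $v^\perp=\ker v^\flat$.

\subsection{The geodesics through a point}
Let $X=\{(w,t)\in\M\times(0,\ell)\,|\;\gamma_w(t)\in\Omega\}$, and define
$\Gamma:X\to\Omega$ by $\Gamma(w,t)=\gamma_w(t)$. By the condition on the
endpoints, $(w,t)$ stays in a compact subset of $X$ when $w$ and $\Gamma(w,t)$
stay in compact subsets of $\M$ and $\Omega$.

\begin{lemma}\label{lem_X}
The map $(w,t)\mapsto(\gamma_w(t),\R\dot\gamma_w(t))$ is a local diffeomorphism
from $X$ to the bundle of lightlike directions over $\Omega$.
\end{lemma}

\begin{proof}
Both manifolds have dimension $2n$. To obtain a smooth local inverse, follow the
geodesic with a given nearby point and direction back to $H$, which it meets
transversally, and rescale it so that its velocity there has the form
$\nu+\theta$.
\end{proof}

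Thus $\Gamma$ is a submersion, and $X$ has local coordinates $(x,r)$ in which
$x=\Gamma(w,t)$ and $r\in\R^{n-1}$ parameterizes the lightlike directions at $x$.
Put $v(x,r)=\dot\gamma_w(t)$. The tangent space at $v$ of the light cone in
$T_xM$ is $v^\perp$, so
\begin{equation}\label{basis}
v,\ \p_{r^1}v,\ \dots,\ \p_{r^{n-1}}v\quad\text{is a basis of }v^\perp .
\end{equation}
By Fubini's theorem in these coordinates,
\begin{equation}\label{Lt}
L_\kappa'h(x)=\int_{X_x}\kappa(w,t)\,h(w)\,\d\mu_x,\qquad
X_x=\Gamma^{-1}(x),\quad h\in C_0^\infty(\M),
\end{equation}
where $\d\mu_x$ is locally $\d r$ times a smooth positive function of $(x,r)$.

\subsection{Variations through lightlike geodesics}
A covector $\xi$ at $\gamma_w(t)$ determines a covector at $w$, namely
\[
\omega(w,t,\xi)=\pair{\xi,\p_w\gamma_w(t)}\in T_w^*\M .
\]
Let $\vartheta(w)=g(\theta(w),\p_{z^j})\,\d z^j$. This one-form, the usual
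contact form on the space of light rays, vanishes nowhere. It spans the closed
conic set
\[
\mathcal L=\{(w,\lambda\vartheta(w))\,|\;w\in\M,\ \lambda\in\R\}\subset T^*\M .
\]

\begin{lemma}\label{lem_gauss}
Let $(w,t)\in X$, $x=\gamma_w(t)$ and $v=\dot\gamma_w(t)$.
\begin{itemize}
\item[(a)] A covector $\xi\in T_x^*M$ with $\pair{\xi,v}=0$ is spacelike if and
only if $(w,\omega(w,t,\xi))\notin\mathcal L$.
\item[(b)] Let $t+s\in[0,\ell]$, and let $E$ be the differential of $\exp_x$ at
$sv$. If $\gamma_w$ has no conjugate points, then
$Ev,E\p_{r^1}v,\dots,E\p_{r^{n-1}}v$ is a basis of $\dot\gamma_w(t+s)^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J=\p_\epsilon\gamma$ comes from a variation through lightlike geodesics, then
$g(\dot\gamma,J)$ is constant along $\gamma$, since its derivative is
$g(\dot\gamma,\nabla_\epsilon\dot\gamma)
=\frac12\p_\epsilon\,g(\dot\gamma,\dot\gamma)=0$.

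(a) Taking $J=\p_{w^j}\gamma_w$ and evaluating the constant on $H$ gives
$\omega(w,t,v^\flat)=\vartheta(w)$. As $\Gamma$ is a submersion, the linear map
$\xi\mapsto\omega(w,t,\xi)$ is injective on $\{\pair{\xi,v}=0\}$. Hence
$(w,\omega)\in\mathcal L$ exactly when $\xi\in\R v^\flat$. All other covectors
annihilating $v$ are spacelike, by the Cauchy--Schwarz inequality in an
orthonormal frame.

(b) For $s=0$ this is \eqref{basis}. The field
$J=\p_{r^j}\exp_x(sv)=sE\p_{r^j}v$ vanishes at $s=0$, so it is orthogonal to
$Ev=\dot\gamma_w(t+s)$ for all $s$. For $s\ne0$ the $n$ vectors therefore lie in
$\dot\gamma_w(t+s)^\perp$. They are independent by \eqref{basis}, because $E$ is
invertible in the absence of conjugate points.
\end{proof}

\subsection{The filter $\chi$}
From now on $\chi$ is a classical \PDO\ of order $m$ on $\M$ with compactly
supported Schwartz kernel. Fix a smooth map $y:M\to\R^{1+n}$ that restricts to a
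coordinate system on an open set $U\subset\Omega$, and fix
$\psi\in C_0^\infty(U)$. Over $U$ we identify $\xi\in\R^{1+n}$ with the covector
$\xi\cdot\d y$. Put
\[
f_\xi=\psi\,e^{i\xi\cdot y},\qquad \varphi(w,t,\xi)=\xi\cdot y(\gamma_w(t)).
\]
When $\gamma_w(t)\in U$, we have $\p_t\varphi=\pair{\xi,\dot\gamma_w(t)}$ and
$\p_w\varphi=\omega(w,t,\xi)$.

\begin{lemma}\label{lem_filter}
There is $b(w,t,\xi)\in S^m$, vanishing outside a compact subset of
$\M\times(0,\ell)$, such that
\[
\chi L_\kappa f_\xi(w)\equiv\int e^{i\varphi(w,t,\xi)}\,b(w,t,\xi)\,\d t .
\]
On $\esupp b$ we have $\gamma_w(t)\in\supp\psi$ and
$(w,\omega(w,t,\xi))\in\esupp\chi$. Where $\gamma_w(t)\in U$ and
$\pair{\xi,\dot\gamma_w(t)}=0$, we have
$\sigma[b]=\psi(\gamma_w(t))\,\kappa(w,t)\,\sigma[\chi](w,\omega(w,t,\xi))$.
\end{lemma}

\begin{proof}
Let $q$ be the full symbol of $\chi$, and let $\eta\in C_0^\infty(\M)$ equal one
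near both projections of the support of its kernel, so that $\chi=q(w,D)\eta$.
Put $d=2n-1$ and $c(w,t)=\eta(w)\kappa(w,t)\psi(\gamma_w(t))\in C_0^\infty(X)$.
Writing the frequency variable of $q$ as $|\xi|r$ with $r\in\R^d$, we get
\[
\chi L_\kappa f_\xi(w)=\Big(\frac{|\xi|}{2\pi}\Big)^{d}\int q(w,|\xi|r)
\Big(\iint e^{i|\xi|(w-w')\cdot r+i\varphi(w',t,\xi)}c(w',t)\,\d w'\,\d t\Big)\d r .
\]
Since $\Gamma$ is a submersion,
$C^{-1}|\xi|\le|\p_{w',t}\varphi|\le C|\xi|$ on $\supp c$ for some $C>1$. Choose
$\beta\in C_0^\infty(\R^d\setminus0)$ equal to one for $(2C)^{-1}\le|r|\le2C$.
Where $\beta(r)\ne1$, the gradient of the phase in $(w',t)$ has length
$\gtrsim|\xi|(1+|r|)$. Integration by parts shows that there the inner integral
and its derivatives decrease rapidly in $|\xi|(1+|r|)$. Modulo $S^{-\infty}$ we
may thus insert the factor $\beta(r)$.

With $s=w-w'$, this gives the required representation, where
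\begin{gather*}
b=\Big(\frac{|\xi|}{2\pi}\Big)^{d}\iint e^{i\Phi}\,\beta(r)\,q(w,|\xi|r)\,
c(w-s,t)\,\d s\,\d r,\\
\Phi=|\xi|\,s\cdot r+\varphi(w-s,t,\xi)-\varphi(w,t,\xi).
\end{gather*}
Here $\p_r\Phi=|\xi|s$ and $u=|\xi|r-\p_w\varphi$, so Lemma~\ref{lem_sp} applies
with $(w,t)$ as the parameter. It gives $b\in S^m$, the claim on $\esupp b$, and
$\sigma[b]=\beta(\omega/|\xi|)\,\sigma[\chi](w,\omega)\,c(w,t)$. Finally,
$\eta\,\sigma[\chi]=\sigma[\chi]$, and $\beta(\omega/|\xi|)=1$ at the points of
$\supp c$ where $\p_t\varphi=0$.
\end{proof}

\subsection{The back-projection $L_\kappa'$}

\begin{proposition}\label{prop_N}
Assume that $\esupp\chi$ is disjoint from $\mathcal L$, and that $\gamma_w$ has
no conjugate points when $w$ is in the projection of $\esupp\chi$ to $\M$. Then
$N=L_\kappa'\chi L_\kappa$ is a classical \PDO\ of order $m-1$ on $\Omega$ with
$\esupp N\subset\Sigma_s$, and
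\begin{equation}\label{symbol}
\sigma[N](x,\xi)=2\pi\int_{X_x}\kappa(w,t)^2\,
\sigma[\chi]\big(w,\omega(w,t,\xi)\big)\,
\delta\big(\pair{\xi,\dot\gamma_w(t)}\big)\,\d\mu_x .
\end{equation}
\end{proposition}

\begin{proof}
Put $p(x,\xi)=e^{-i\xi\cdot y(x)}Nf_\xi(x)$ for $x\in\Omega$. The error in
Lemma~\ref{lem_filter} has fixed compact support in $w$, so $L_\kappa'$ maps it
into $S^{-\infty}$. Hence \eqref{Lt} gives
\[
p(x,\xi)\equiv\int_{X_x}\int e^{i\Phi}\,\kappa(w,t)\,b(w,t+s,\xi)\,\d s\,\d\mu_x,
\qquad \Phi=\varphi(w,t+s,\xi)-\varphi(w,t,\xi).
\]
For $x$ in a compact set only a compact part of $X$ contributes. After a finite
partition of unity we may therefore use the coordinates $(x,r)$, in which
$\Phi=\xi\cdot\big(y(\exp_x(sv))-y(x)\big)$.

We check the hypothesis of Lemma~\ref{lem_sp}, with $d=1$. On the essential
support of the amplitude, Lemma~\ref{lem_filter} gives
$\gamma_w(t+s)\in\supp\psi$ and $(w,\omega(w,t+s,\xi))\in\esupp\chi$. There, with
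$E$ as in Lemma~\ref{lem_gauss},
\begin{equation}\label{crit}
\p_s\Phi=\pair{\xi,Ev},\qquad \p_{r^j}\Phi=s\,\pair{\xi,E\p_{r^j}v}.
\end{equation}
Suppose that these all vanish. Then $\xi$ annihilates $Ev=\dot\gamma_w(t+s)$, so
it is spacelike by Lemma~\ref{lem_gauss}(a). In particular it is not a multiple
of $\dot\gamma_w(t+s)^\flat$, that is, it does not annihilate
$\dot\gamma_w(t+s)^\perp$. By Lemma~\ref{lem_gauss}(b),
\[
\pair{\xi,E\p_{r^j}v}\ne0\quad\text{for some }j .
\]
Now \eqref{crit} forces $s=0$. Then $E$ is the identity, and the same inequality
says that $u=\pair{\xi,v}$ satisfies $\p_ru\ne0$.

By Lemmas~\ref{lem_sp} and \ref{lem_filter}, $p\in S^{m-1}$, its essential
support consists of spacelike covectors over $\supp\psi$, and $\sigma[p]$ is
$\psi(x)$ times the right-hand side of \eqref{symbol}. Also, $p$ is smooth for
all $\xi$. For $f\in C_0^\infty(U)$, Fourier inversion in the coordinates $y$
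gives
\[
N(\psi f)(x)=(2\pi)^{-1-n}\int e^{i\xi\cdot y(x)}\,p(x,\xi)\,\hat f(\xi)\,\d\xi,
\qquad x\in\Omega .
\]
So $N\psi$ is the \PDO\ with symbol $p$ in $U$, and its kernel is smooth for
$x\notin\supp\psi$. Since $U$ and $\psi$ are arbitrary, the proposition follows.
\end{proof}

\subsection{Conclusions}

\begin{theorem}[{\cite[Theorem~3.1]{LOSU}}]\label{thm_main}
Let $\gamma_0$ be free of conjugate points. For a suitable \PDO\ $\chi$ of order
zero on $\M$, the operator $L_\kappa'\chi L_\kappa$ is a \PDO\ of order $-1$ on
$\Omega$, essentially supported in $\Sigma_s$. If $\kappa$ has no zeros, and
$(x_0,\xi^0)\in\Sigma_s$ is conormal to $\gamma_0$, then one can also arrange
that $L_\kappa'\chi L_\kappa$ is elliptic at $(x_0,\xi^0)$.
\end{theorem}

\begin{proof}
The vectors $V\in T_xM$ at which $\exp_x$ has invertible differential form an
open subset of $TM$. It contains the compact set
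$\{(t'-t)\dot\gamma_0(t)\,|\;t,t'\in[0,\ell]\}$. Hence $\gamma_w$ has no
conjugate points for $w$ in some neighborhood $W$ of $0$. By
Proposition~\ref{prop_N}, the first assertion holds for every $\chi$ of order
zero with $\esupp\chi\subset T^*W\setminus\mathcal L$.

Let $x_0=\gamma_0(t_0)$ with $\pair{\xi^0,\dot\gamma_0(t_0)}=0$, and put
$\omega^0=\omega(0,t_0,\xi^0)$. By Lemma~\ref{lem_gauss}(a),
$(0,\omega^0)\notin\mathcal L$. We can thus choose $\chi$ as above with
$\sigma[\chi]\ge0$ and $\sigma[\chi](0,\omega^0)>0$. As $\xi^0$ is spacelike,
\eqref{basis} shows that $\delta(\pair{\xi^0,v})\,\d\mu_{x_0}$ is a smooth
positive density on the hypersurface $\{\pair{\xi^0,v}=0\}$ of $X_{x_0}$, which
is a discrete set if $n=2$. This hypersurface contains $(0,t_0)$. For real
$\kappa$, \eqref{symbol} is therefore positive at $(x_0,\xi^0)$, and the proof is
complete.

To include complex weights, shrink $\esupp\chi$ to the ray through
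$(0,\omega^0)$. It suffices to show that the points contributing to
\eqref{symbol} tend to $(0,t_0)$, since $\kappa^2$ then has almost constant
argument on them. By compactness, consider a limit point $(0,t_0+s)$. There
$\p_t\varphi=0$ and $\p_w\varphi$ is a multiple of $\omega^0$. So at
$(w,t)=(0,t_0)$ the differential of $\varphi(w,t+s,\xi^0)$ is a multiple of that
of $\varphi(w,t,\xi^0)=\xi^0\cdot y(x)$, which does not depend on $r$. All the
derivatives \eqref{crit} then vanish, and $s=0$ as before, because $\xi^0$ is
spacelike.
\end{proof}

The recovery of singularities follows as usual. If $f\in\mathcal E'(\Omega)$ and
$(0,\omega^0)\notin\WF(L_\kappa f)$, take $\esupp\chi$ so small that
$\chi L_\kappa f$ is smooth. Then $L_\kappa'\chi L_\kappa f$ is smooth, and
ellipticity gives $(x_0,\xi^0)\notin\WF(f)$.

For a real weight without zeros, the symbols \eqref{symbol} constructed above are
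non-negative, so the filters can be added. A finite sum of them makes
$L_\kappa'\chi L_\kappa$ elliptic on any conically compact set $K\subset\Sigma_s$,
provided that each covector in $K$ is conormal to some $\gamma_w$ without
conjugate points.

\end{document}
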